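# Leading-Neutron Electroproduction at All $x_L$: Unique Separation of the Sullivan Process from Target Fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leading-neutron data at low neutron momentum fraction $x_L$ reach the smallest momentum fractions in the pion, but they mix one-pion exchange (OPE) with target fragmentation. Chang, Hsieh and Puhan recently reproduced the main features of these data with a chosen pion flux and a chosen PYTHIA tune. We show that the separation needs neither choice. Our assumption on fragmentation is that, at some low scale, it is a finite sum of unknown functions of $x_B$ times unknown functions of $x_L/(1-x_B)$. We classify all distributions that have both this form and the form of a sum of exchanges: they are finite combinations of Dirichlet densities times logarithms. The pion flux cannot occur in this class, because it has a pole at complex $x_L$. Exact $p_T$-integrated data therefore determine the pion parton distribution functions (PDFs) uniquely, with QCD evolution included at any fixed order. For the Electron-Ion Collider (EIC), we give a finite recursion that reconstructs the flux and the background at low $x_L$, with an explicit error bound for one fragmentation channel. The work is analytic, and no data are fitted.

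## I. Introduction

The pion is both a quark–antiquark bound state and the Goldstone boson of chiral symmetry breaking, which makes its PDFs a basic test of nonperturbative QCD. At small momentum fractions, the experimental information comes from leading-neutron production in deep-inelastic scattering (DIS). H1 [1] and ZEUS [2] measured this reaction, and it is interpreted through the Sullivan process [3].

The proton remnant also fragments into neutrons, so global analyses keep only the fastest ones. The JAM18 fit used $x_L>0.8$ [4]. The latest JAM analysis extends the H1 sample to $x_L>0.68$ and compares five forms of the pion flux [5]. Fits of fracture functions [6] use the whole $x_L$ range [7], but they do not isolate the pion.

Chang, Hsieh and Puhan [8] added a PYTHIA background to the OPE term without rescaling either. They reproduced the main features of the data at all $x_L$, and proposed including the low-$x_L$ bins in pion PDF fits. Their fully differential comparisons give $\chi^2/N$ between 2.0 and 16.4, and H1 and ZEUS favor different generator settings. Their result leaves open whether a different background and flux could describe the same data with different pion PDFs. Frankfurt, Koepf and Strikman [9] argued long ago that at small $x_B$ there is no simple way to distinguish the two mechanisms.

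In this work, we answer the question for a whole class of models. The class is the spectator picture of fragmentation [9–11], with every function left free. We prove that the data fix the pion PDFs within it, and we identify the measurements that make the separation practical. These lie at valence $x_B$, within reach of the EIC.

The proof has three antecedents. Darroch and Ratcliff, and Fabius [12], showed that the Dirichlet distribution is characterized by factorizing in two different ways. Our Theorem 1 extends this, for analytic functions, from one product to any finite sum of products. Its continuation step adapts an argument used for abelian functional equations [13]. The use of the pion pole goes back to Chew and Low [14], although here the pole is located in $x_L$ after integration over $p_T$.

Section II fixes the kinematics, and Secs. III and IV describe the two mechanisms. Section V gives the uniqueness results, Sec. VI the reconstruction, and Sec. VII a summary. Two proofs are placed in the Appendix.

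## II. DIS Leading-Neutron Production

For $ep\to e'nX$ we write $x=x_B$, $z=x_L$ and $w=1-x-z$. The physical region is the triangle $x,z,w>0$. Two ratios are natural on it:

$$\beta=x_\pi=\frac{x}{1-z},\qquad \zeta=\frac{z}{1-x}.\tag{1}$$

The first is the parton's share of the momentum left by the neutron. The second is the neutron's share of the momentum left by the parton. They satisfy

$$x=\beta(1-z),\quad z=\zeta(1-x),\quad w=(1-\beta)(1-z)=(1-\zeta)(1-x).\tag{2}$$

Throughout, the neutron is integrated over $p_T<p_c$ with a fixed cut $p_c$, as in the H1 measurement. At leading twist [6,7],

$$H(z,\beta,Q^2)\equiv zF_2^{\rm LN(3)}=\sum_{i={\rm NS},\Sigma,g}\big[W_i(Q^2)\otimes\mathcal M_i\big](z,\beta).\tag{3}$$

Here $\mathcal M_i$ is $xz$ times the nonsinglet, singlet or gluon fracture function at an input scale $\mu_0$. The kernels $W_i$ contain the coefficient functions and the DGLAP evolution. The convolution acts on $\beta$ at fixed $z$.

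## III. Modeling of One-Pion Exchange

### A. Pion flux

The OPE term is $\mathcal M_i=\Phi(z)f_i(\beta)$, where $f_i$ is a momentum density of the pion. It contributes $\Phi(z)F_2^\pi(\beta,Q^2)$ to $H$. In terms of the flux of Refs. [4,5,8], $\Phi=2zf_{\pi N}$, that is,

$$\Phi(z)=\frac{2g_A^2M^2}{(4\pi f_\pi)^2}\,z(1-z)\int_{A}^{A+p_c^2}\!da\,\frac{a-zm_\pi^2}{a^2}\,\mathcal F^2 .\tag{4}$$

Here $M$ is the nucleon mass, $A=(1-z)^2M^2+zm_\pi^2$, and $a=p_T^2+A=z(m_\pi^2-t)$. The regulator $\mathcal F$ equals 1 at $t=m_\pi^2$.

### B. Pion pole of the integrated flux

The zeros of $A$ lie on the unit circle:

$$A=M^2(z-z_\pi)(z-\bar z_\pi),\qquad z_\pi=e^{i\theta},\qquad 2\sin\frac\theta2=\frac{m_\pi}{M}.\tag{5}$$

Numerically, $z_\pi\simeq0.989+0.148i$. Let $\Gamma$ be the path that runs from the measured $z$ interval along the real axis to $\cos\theta$, and then vertically to $z_\pi$. We say that a function *has residue $r$* if it continues analytically along $\Gamma$, apart from the end point, and its product with $z-z_\pi$ tends to $r$ there.

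On $\Gamma$, $A$ is real and positive until the end point, and ${\rm Re}(1/z)>0$. The five regulators of Refs. [4,5,8] are then holomorphic and bounded, since their cutoffs exceed $m_\pi$. As $A\to0$, the integral in Eq. (4) behaves as $-z_\pi m_\pi^2/A$. Using $A'(z_\pi)=2iM^2\sin\theta$, we find that $\Phi$ has residue

$$r_\pi=\frac{g_A^2m_\pi^2}{(4\pi f_\pi)^2}\,\frac{e^{5i\theta/2}}{\cos(\theta/2)}\neq0 .\tag{6}$$

This value depends on neither the regulator nor $p_c$. The Regge regulator with $\alpha_\pi=\alpha't$ is not exactly normalized at the pole, and multiplies $r_\pi$ by the known constant $(1-z_\pi)^{-2\alpha'm_\pi^2}$.

A meson of mass $m_V>m_\pi$ has the denominator $a+z(m_V^2-m_\pi^2)$, whose real part is positive on $\Gamma$. Its interference with the pion contains one factor $1/a$ and grows at most as $\ln A$. With regulators of the same kind, both contributions have residue zero.

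## IV. DIS Target Fragmentation

In the spectator picture, a parton is removed with fraction $x$, and the remnant fragments independently with momentum $1-x$ [9–11]. Each type of remnant contributes a product $p(x)D(\zeta)$, where $p$ is a parton momentum density and $D$ is the neutron multiplicity per unit $\ln\zeta$. We call this property *remnant scaling*. Allowing for other exchanges as well, we take

$$\mathcal M_i=\Phi(z)f_i(\beta)+\sum_\alpha\Phi_\alpha(z)f_{i\alpha}(\beta)+\sum_jp_{ij}(x)D_j(\zeta).\tag{7}$$

Both sums are finite but of arbitrary length. The $p_{ij}$ need not be the inclusive proton PDFs. In particular, the pion cloud may be subtracted from them, as baryon-number conservation requires [10].

Evolution turns the last term into the background [9]

$$T(z,\beta,Q^2)=\sum_j\int_{[\beta,1)}d\nu_j(\beta')\,p_j(x')\,D_j\!\left(\frac{z}{1-x'}\right),\qquad x'=\beta'(1-z).\tag{8}$$

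Now $j$ labels both the initiating parton and the remnant. The measure $\nu_j$ describes the shower. It depends on $\beta$ and $Q^2$ but not on $z$.

Remnant scaling is our physical assumption. It holds for a straight Lund string at high energy [15]. A full generator departs from it through gluon kinks and the momentum sharing among remnant partons. Such departures enter the error bound of Sec. VI C.

## V. Separation of the Sullivan-Process and Target-Fragmentation Contributions

### A. Distributions common to both mechanisms

If two descriptions of the form (7) agree, the difference of their exchange parts is also a sum of fragmentation terms. We can list all such functions.

**Theorem 1.** *Consider a small open region of the triangle. A function $G$ can be written there in both forms*

$$G=\sum_{\alpha=1}^m\varphi_\alpha(z)F_\alpha(\beta)=\sum_{j=1}^np_j(x)D_j(\zeta),\tag{9}$$

*with analytic factors and finite $m,n$, if and only if it is a finite linear combination of*

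$$x^az^bw^c\,(\ln x)^k(\ln z)^l(\ln w)^r,\qquad a,b,c\in\mathbb C,\quad k,l,r\in\mathbb N_0 .\tag{10}$$

The "if" part follows from Eq. (2). The converse is proved in Appendix A.

Let $\mathcal P$ be the span of the functions $z^b(1-z)^c\ln^kz\,\ln^l(1-z)$. By Eq. (2), any $G$ in Theorem 1 belongs to $\mathcal P$ at each fixed $\beta$. Every element of $\mathcal P$ is holomorphic at $z_\pi$, so it has residue zero. Hence the pion flux is not in $\mathcal P$.

### B. Uniqueness of the pion PDFs

**Theorem 2.** *Let two descriptions of the form (7), unprimed and primed, give the same $\mathcal M_i$ on a rectangle $z\in I$, $\beta\in J$, however small. Assume that all their functions are analytic there, and that $\Phi$ has residue $r_\pi\ne0$.*

*(a) If $\Phi'$ has residue $r'_\pi$ and all $\Phi_\alpha,\Phi'_\alpha$ have residue zero, then $r_\pi f_i=r'_\pi f'_i$ on $J$. For regulators normalized at the pole, $f_i=f_i'$.*

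*(b) If neither description has other exchanges and $\Phi'$ is any analytic function, then $f_i=cf'_i$ on $J$, with one constant $c$ for all $i$.*

*(c) Suppose that $J=(0,1)$, that the $\mathcal M_i$ have convergent Mellin moments of high order, and that $\mu_0$ is common to both descriptions. Then it suffices that $F_2^{\rm LN(3)}$ agree on $I\times J$ for $Q^2$ in an interval. This holds at any fixed order of massless QCD with a fixed number of flavors.*

*Proof.* Let $G_i$ be the difference of the two exchange parts. It is also a difference of fragmentation parts, so Theorem 1 applies near any point of the rectangle. By analyticity, $G_i(\cdot,\beta)\in\mathcal P$ for each $\beta\in J$.

For (a), the residue of $G_i$ is $r_\pi f_i-r_\pi'f_i'$, and it must vanish.

For (b), since $\Phi\notin\mathcal P$, there is a linear functional $\ell$ on the analytic functions on $I$ that vanishes on $\mathcal P$ and has $\ell(\Phi)=1$. Applying it to $G_i=\Phi f_i-\Phi'f_i'$ gives $f_i=\ell(\Phi')f_i'$.

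For (c), Appendix B shows that equal structure functions imply equal $\mathcal M_i$. ∎

The interval $I$ may lie entirely at low $x_L$, where fragmentation dominates. No region is assumed free of background. When $J=(0,1)$, the momentum sum rule fixes $c=1$ in part (b). In the parton model, parts (a) and (b) apply directly to $F_2^{\rm LN(3)}$ at one $Q^2$.

Some condition on the flux is necessary. For $\Phi=z^b(1-z)^{a+c}$ and $f=\beta^a(1-\beta)^c$, the exchange term equals the single fragmentation term with $p=x^a(1-x)^{b+c}$ and $D=\zeta^b(1-\zeta)^c$.

### C. Uniqueness of the flux and the background

The variables

$$\sigma=\ln\frac z{1-z},\qquad\tau=-\ln(1-\beta),\qquad\ln\frac\zeta{1-\zeta}=\sigma+\tau\tag{11}$$

turn the curves of constant $z$, $\beta$ and $\zeta$ into three families of parallel lines.

Suppose there is one fragmentation channel with a known density $p$, and that $f=f'\not\equiv0$ has been established. Then *the flux and $D$ are also unique, unless $p\propto x^a(1-x)^c$ exactly.*

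This is the classical one-product case [12], and it has a short proof. A second solution would give $\Delta\Phi(z)f(\beta)=p(x)\Delta D(\zeta)\neq0$ on some open set. Take the logarithm and apply $\partial_\tau-\partial_\sigma$, which annihilates $\zeta$ and sends $x$ to $x(1-x)/\beta$. With $g=x(1-x)\,d\ln p/dx$, it follows that $g(x)/\beta$ is a function of $z$ plus a function of $\beta$. Differentiating in $z$ at fixed $\beta$ shows that $dg/dx$ depends on $z$ alone, so it is constant. A linear $g$ gives $p\propto x^a(1-x)^c$.

### D. Dependence on the shower

Theorem 2(c) needs the full $\beta$ range and a common $\mu_0$. Both requirements can be exchanged for a stronger assumption on $p_j$ and $D_j$. Let $\mathcal C=\mathbb C\setminus\big((-\infty,0]\cup[1,\infty)\big)$.

**Proposition 3.** *Let $p_j$ and $D_j$ be holomorphic on $\mathcal C$, with $D_j$ bounded near 1. Let the $\nu_j$ in Eq. (8) be arbitrary finite measures, and let the other exchanges have residue zero. Then, at each single $\beta$ and $Q^2$, the values of $H$ on any $z$ interval determine*

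$$F_2^\pi(\beta,Q^2)=\frac1{r_\pi}\lim_{z\to z_\pi}(z-z_\pi)H .\tag{12}$$

*Proof.* For $0<\beta'<1$, the maps $z\mapsto\beta'(1-z)$ and $z\mapsto z/(1-\beta'+\beta'z)$ are real Möbius maps that send $(0,1)$ into itself. They therefore send $\mathcal C$ into $\mathcal C$. For $z$ in a compact subset of $\mathcal C$, the integrand of Eq. (8) is bounded uniformly in $\beta'\in[\beta,1)$. So $T$ is holomorphic on $\mathcal C$ and has residue zero. ∎

The hypotheses hold for PDFs of the form $x^a(1-x)^c$ times a polynomial in $\sqrt x$, and for the Lund form $D\propto(1-\zeta)^ae^{-bm_T^2/\zeta}$. Equation (12) is a uniqueness statement, and analytic continuation makes it a poor estimator. The next section uses only physical values of $z$.

## VI. Leading-Neutron Process at HERA and the EIC

### A. The need for valence $x_B$

At small $x$ one has $\zeta\simeq z$ and $p\simeq x^{-\lambda}$. In this limit, $H=\Phi F+pD$ is invariant under

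$$F\to F+c\beta^{-\lambda},\qquad D\to D-c\,\Phi(z)(1-z)^\lambda .\tag{13}$$

A proton-like component of the pion structure function $F$ can thus be traded for background. This is an explicit form of the objection of Ref. [9]. The degeneracy is lifted only by $\zeta-z=zx/(1-x)$ and by deviations of $p$ from a power. For H1, where $x<0.03$, the separation is therefore unique but poorly conditioned. A stable one calls for valence $x_B$.

### B. The region of small background

Assume a probabilistic shower, so that $\nu_j$, $p_j$ and $D_j$ are nonnegative. Setting $D_j=1$ in Eq. (8) then gives at most $F_2^p(x,Q^2)$. Radiation only increases the argument of $D_j$, because $x'\ge x$. Hence, at every $Q^2$,

$$0\le\frac{T}{F_2^p}\le\epsilon(\zeta)\equiv\max_j\,\sup_{\zeta'\ge\zeta}D_j(\zeta').\tag{14}$$

The bound that applies at small $x_B$ for $x_L>0.8$ therefore applies throughout the larger region

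$$\frac{x_L}{1-x_B}>0.8 .$$

This region includes $x_L=0.6$ once $x_B>0.25$. Within it, a ratio of $H$ at two values of $z$ and equal $\beta$ measures the ratio of fluxes, provided $\epsilon F_2^p$ is small compared with the signal.

### C. Reconstruction at low $x_L$

Consider one parton species at $\mu_0$, or $F_2^{\rm LN(3)}$ in the parton model. Write

$$H=\Phi(z)F(\beta)+\sum_{j=1}^np_j(x)D_j(\zeta),$$

with known $p_j$ and unknown $\Phi$, $F$ and $D_j$. Choose the grid $\sigma_i=\sigma_0-ih$ and $\tau_k=\tau_0+kh$, with $i\ge0$ and $k=0,\dots,n$. By Eq. (11), $\zeta$ depends only on $l=i-k$, so

$$H_{ik}=\Phi_iF_k+\sum_jp_j(x_{ik})\,D_{j,\,i-k}.\tag{15}$$

Place the top row in the region of Sec. VI B, and first suppose that $D_{j,l}=0$ for $l\le0$. Row $i=0$ gives the $F_k$ up to a common normalization. The remaining unknowns follow by induction on $l=1,2,\dots$:

1. The points $(i,n)$ with $i\le l+n-1$ involve only backgrounds that are already known. They give $\Phi_i$ for those rows.
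2. The points $(l+k,k)$ with $k=0,\dots,n-1$ share one value of $\zeta$. They give $n$ linear equations for the $D_{j,l}$.

The procedure is exact whenever $F_n\neq0$ and $\det[p_j(x_{l+k,k})]\ne0$. Separate valence and sea remnants require only three values of $x_\pi$ per row.

For one channel there is a closed form. Define $R=H/p(x)$, and let $\Pi(z)=\Phi(z)F(\beta_0)/p(\beta_0(1-z))$ be the OPE part of $R$ in the column $\beta_0$. For any point $(z,\beta)$, choose $z'$ so that $(z',\beta_0)$ has the same $\zeta$. The background cancels between the two points, leaving

$$\Pi(z)\,\frac{F(\beta)}{F(\beta_0)}\,\frac{p(\beta_0(1-z))}{p(\beta(1-z))}=\Pi(z')+R(z,\beta)-R(z',\beta_0).\tag{16}$$

On the grid this reads

$$\Pi_i=\kappa_i\big(\Pi_{i-1}+R_{i1}-R_{i-1,0}\big),\qquad\kappa_i=\frac{F_0}{F_1}\,\frac{p(x_{i1})}{p(x_{i0})}.\tag{17}$$

To propagate errors, let each measured $R_{ik}$ differ from the model by at most $e$. This quantity includes experimental errors and any violation of remnant scaling. Let $\kappa_i$ be known to relative accuracy $\eta$, and let the background in the top row be at most $\epsilon$. Start the recursion from the measured $R_{00}$. Subtracting the exact recursion from the measured one bounds the error $E_i$ of $\Pi_i$:

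$$E_0\le\epsilon+e,\qquad E_i\le(1+\eta)\,\kappa_i\,(E_{i-1}+2e)+\eta\,\Pi_i .\tag{18}$$

As an illustration, take $p\propto x^{-\lambda}(1-x)^3$, $F\propto\beta^{-\lambda}(1-\beta)$, $\beta_0\ll1$ and $\beta_1=0.4$. Then $\kappa_i=(1-x_{i1})^3/0.6$, and four steps cover most of the H1 range of $x_L$.

| $i$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $x_L$ | 0.82 | 0.73 | 0.62 | 0.50 | 0.37 |
| $x_B$ at $x_\pi=0.4$ | 0.07 | 0.11 | 0.15 | 0.20 | 0.25 |
| $\kappa_i$ | – | 1.19 | 1.02 | 0.85 | 0.70 |

For $\eta=0$, Eq. (18) gives $E_4\le0.72\,\epsilon+6e$. Residual background in the top row is thus not amplified in absolute size. The relative error does grow as the flux falls.

Once $\Pi$ is known, Eq. (16) gives $F(\beta)$ at values of $\beta$ that only the low-$x_L$ rows reach. When $\beta$ and $\beta_0$ are both small, $z'\simeq z$ and

$$\frac{F(\beta)}{F(\beta_0)}\simeq\frac{p(\beta(1-z))}{p(\beta_0(1-z))}\left[1+\frac{R(z,\beta)-R(z,\beta_0)}{\Pi(z)}\right].\tag{19}$$

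The error in $\Pi$ therefore affects only the departure of the pion from proton-like behavior. At a given smallest $x_B$, going from $x_L=0.68$ to $0.37$ lowers the smallest $x_\pi$ by a factor of two.

The valence column lies within the EIC acceptance quoted in Ref. [8]. At $10\times100$ GeV, $x_B=0.25$ is reached with $y\ge0.01$ for $Q^2\ge10\ {\rm GeV}^2$. The limit $\theta_n<5$ mrad allows a fixed cut $p_c=0.18$ GeV down to $x_L=0.37$. At such $Q^2$, the recursion should be applied to fracture functions fitted at $\mu_0$. Otherwise the effect of evolution must be included in $e$.

## VII. Summary and Outlook

Reference [8] showed that a particular flux and generator describe the leading-neutron spectrum qualitatively at all $x_L$. We have proved that, under remnant scaling, exact data determine the pion PDFs for any finite number of fragmentation channels, any fragmentation functions and any regulator of the kind in use. Further exchanges without the pion pole do not affect this conclusion. The functions that the two mechanisms share are exactly those of Eq. (10). We have also given a recursion that replaces the generator at low $x_L$ by measurements at equal $x_L/(1-x_B)$.

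These results have definite limits. Remnant scaling is assumed, and we have not quantified its violation in PYTHIA or in data. The cut on $p_T$ must be fixed, so the angular cut of ZEUS is not covered. Uniqueness refers to exact data, and our error bound covers only the one-channel recursion. No improved $\chi^2$ is claimed.

Remnant scaling can itself be tested, since each extra $x_\pi$ column in Eq. (15) adds many measurements and only one unknown. Such a test calls for EIC data at valence $x_B$ and low $x_L$, binned with a fixed $p_T$ cut.

## Appendix

### A. Proof of Theorem 1

We regard all functions as holomorphic germs, assume $G\not\equiv0$, and take $m$ and $n$ minimal. Each of the four families of factors is then linearly independent.

**Persistence of rank.** Let $G=\sum_{\alpha=1}^mA_\alpha(u)B_\alpha(v)$, with $m$ minimal. Suppose that $G$ is continued along a path on which $(u,v)$ remain local coordinates. We claim that the factors continue as well.

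On a bidisc, the minimal number of terms equals the rank of the matrix $[\partial_u^i\partial_v^kG]$ at any point. The minors of this matrix are holomorphic, so the identity theorem keeps that number equal to $m$ along the path. On each bidisc, the functions $G(\cdot,v)$ span an $m$-dimensional space. These spaces agree on overlaps, so the basis $A_\alpha$ continues, and with it the coefficients $B_\alpha$.

**Symmetry.** Use projective coordinates $(y_1:y_2:y_3:y_4)=(x:w:z:-1)$, whose sum is zero. The cyclic ratios $-y_i/y_{i+1}$ are

$$\frac{\beta}{\beta-1},\qquad1-\frac1\zeta,\qquad z,\qquad\frac1x .$$

They are obtained from $\beta,\zeta,z,x$ by Möbius maps that permute $\{0,1,\infty\}$. A cyclic shift of the $y_i$ exchanges the two forms in Eq. (9). It also permutes the four variables transitively, and likewise the four lines $y_i=0$. A statement proved for one variable or one line therefore holds for all four.

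Let $Y=\{(x,z)\in\mathbb C^2:xzw\ne0\}$, $Y_1=Y\cap\{z\ne1\}$ and $Y_2=Y\cap\{x\neq1\}$. The coordinates $(z,\beta)$ on $Y_1$, and $(x,\zeta)$ on $Y_2$, each range over $(\mathbb C\setminus\{0,1\})^2$.

**Step 1: the factors continue along every path in $\mathbb C\setminus\{0,1\}$.** Start from a germ satisfying Eq. (9) at a point of $Y_1\cap Y_2$. Let $z(s)$, $0\le s\le1$, be a piecewise smooth path in $\mathbb C\setminus\{0,1\}$. Choose a small closed disc $B$ in the domain of the $F_\alpha$, near the initial $\beta$, that avoids $0$, $1$ and the curve $1/(1-z(s))$. The compact set $\{z(s)\}\times B$ then lies in $Y_1\cap Y_2$.

Suppose the $\varphi_\alpha$ have been continued up to $s$. The first form in Eq. (9) continues $G$ to a neighborhood of $\{z(s)\}\times B$. By persistence of rank, the $p_j$ and $D_j$ are holomorphic on the images of $B$ under

$$\beta\mapsto\beta(1-z(s)),\qquad\beta\mapsto\frac{z(s)}{1-\beta(1-z(s))}.$$

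These maps are injective, with derivatives $1-z$ and $z(1-z)/(1-x)^2$. By compactness, each image contains a disc about the image of the center of $B$, with radius bounded below independently of $s$.

The second form in Eq. (9) now makes $G$ holomorphic on a bidisc of uniform size in $(x,\zeta)$, and hence in $(z,\beta)$. By persistence of rank, the $\varphi_\alpha$ are holomorphic on a disc of uniform radius about $z(s)$. The continuation therefore reaches $s=1$. Symmetry gives the same result for $F_\alpha$, $p_j$ and $D_j$.

**Step 2: $G$ continues along every path in $Y'=Y_1\cup Y_2$.** Divide a path into segments lying in $Y_1$ or in $Y_2$, with junctions in $Y_1\cap Y_2$. On each segment, Step 1 continues $G$ by the corresponding form. A segment joining two junctions can be displaced slightly so that it lies in $Y_1\cap Y_2$. Both forms therefore hold at every junction.

Thus $G$ is holomorphic on the universal cover of $Y'=Y\setminus\{(1,1)\}$. Removing a point does not change the fundamental group. For three lines in general position in $\mathbb C^2$, that group is $\mathbb Z^3$, generated by the loops $\gamma_x,\gamma_z,\gamma_w$ around the lines [16].

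**Step 3: the singularities are regular.** Consider any branch of $G$ near a point $(x_0,0)$ of the line $z=0$, where $\beta\simeq x_0$. Choose $x_0\neq0,1$ so that the Wronskians of the $F_\alpha$ and of the $p_j$ do not vanish at $x_0$. Define the commuting operators

$$L_1=(1-x)\partial_x,\qquad L_2=(1-x)\partial_x-z\partial_z .$$

The first annihilates $z$, and the second annihilates $\zeta$.

The $F_\alpha$ solve a monic linear differential equation of order $m$, so $G$ solves a monic equation of order $m$ in $L_1$. Similarly, the $p_j$ give a monic equation of order $n$ in $L_2$. All coefficients are holomorphic at $(x_0,0)$. The vector $U=(L_1^iL_2^kG)_{i<m,\,k<n}$ therefore obeys

$$(1-x)\partial_xU=\mathsf A\,U,\qquad z\partial_zU=\mathsf B\,U,$$

with matrices $\mathsf A,\mathsf B$ holomorphic at $(x_0,0)$.

This system has at most $mn$ independent solutions, and $\gamma_z$ maps solutions to solutions. Some nonzero polynomial in $\gamma_z$ thus annihilates $G$. Gronwall's inequality also gives $|U|\le C|z|^{-K}$ for bounded $\arg z$, uniformly for $x$ near $x_0$. By symmetry, both conclusions hold at all four lines, including the line at infinity.

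**Step 4: conclusion.** The three loops commute, and each satisfies a polynomial relation on $G$. The branches of $G$ therefore span a finite-dimensional space. Let $\mathbf g$ be a basis, on which the loops act as $e^{2\pi iN_x}$, $e^{2\pi iN_z}$ and $e^{2\pi iN_w}$ with commuting matrices $N_x,N_z,N_w$. Then

$$\mathbf r=x^{-N_x}z^{-N_z}w^{-N_w}\,\mathbf g$$

is single valued on $Y'$, and it extends to $Y$ by Hartogs' theorem.

By Step 3, $\mathbf r$ grows at most as a power near some point of each line. Its Laurent coefficients of sufficiently negative order vanish on an open part of that line, and hence along all of it. For large $K$, $(xzw)^K\mathbf r$ is therefore entire, again using Hartogs' theorem at the crossing points. It has a pole of finite order at infinity, so it is a polynomial.

The entries of $x^{N_x}$ are combinations of $x^a\ln^kx$, and likewise for $z$ and $w$. Hence $\mathbf g$, and with it $G$, has the form (10). ∎

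### B. Inclusion of QCD evolution

Fix $z$, and suppose that the difference of two descriptions gives $H=0$ for all $\beta$ on an interval of $Q^2$. Put $a_s=\alpha_s(Q^2)/2\pi$. Let $\mathbf m(a_s)$ be the vector of Mellin moments of the evolved difference $(\mathcal M_{\rm NS},\mathcal M_\Sigma,\mathcal M_g)$, at a large real moment index $N$. At any fixed order,

$$a_s\frac{d\mathbf m}{da_s}=-\frac{\gamma_0+O(a_s)}{b_0}\,\mathbf m,\qquad C(a_s)\cdot\mathbf m=0,\qquad C(0)=(1,\langle e^2\rangle,0).$$

Here $\gamma_0$ is the leading-order matrix of anomalous dimensions, $b_0$ is the first coefficient of the beta function, and $\langle e^2\rangle$ is the mean squared quark charge. The truncated coefficients are analytic in $a_s$, so the relation $C\cdot\mathbf m=0$ extends to all smaller positive $a_s$.

Applying $a_s\,d/da_s$ to this relation once and twice gives three equations $\mathsf O(a_s)\,\mathbf m=0$, with $\mathsf O$ analytic at $a_s=0$. Up to nonzero factors, the rows of $\mathsf O(0)$ are $C(0)$, $C(0)\gamma_0$ and $C(0)\gamma_0^2$. Since $\gamma_{\rm NS}=\gamma_{qq}$ at leading order, their determinant is

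$$-\langle e^2\rangle^2\,\gamma_{qg}^2\,\gamma_{gq}.$$

Both $\gamma_{qg}$ and $\gamma_{gq}$ are nonzero for $N>1$. Hence $\mathbf m=0$ at small $a_s$, and by the evolution equation also at $\mu_0$. Uniqueness of the Mellin transform shows that the two sets of $\mathcal M_i$ coincide. ∎
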